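\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Ddb}{\mathbb D}
\newcommand{\Ndb}{\mathbb N}
\newcommand{\Tdb}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contractive representations of logmodular algebras]{Contractive representations of logmodular algebras need not be completely contractive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Raghupathi asked whether every contractive representation of a logmodular subalgebra of a $C^*$-algebra is completely contractive. Dritschel, Jury and McCullough recently proved this for commutative algebras. We show that in general it is false, and that no fixed matrix level suffices: for every $k$ there is a logmodular algebra with a unital representation which is $k$-contractive but not $(k+1)$-contractive. The algebra can be chosen to be a weak* closed subalgebra, with factorization, of a finite type I von Neumann algebra. There are also separable examples. The construction uses automorphic functions for a Schottky group, random interpolating sequences, and random projections.
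\end{abstract}

\maketitle

\section{Introduction}

A closed subalgebra $A$ of a unital $C^*$-algebra $B$, with $1_B \in A$, is {\em logmodular} if the elements $a^*a$, with $a$ invertible in $A$, are norm dense in the positive invertible elements of $B$. It has {\em factorization} if every positive invertible element of $B$ is of this form. Logmodular function algebras were introduced by Hoffman \cite{Hof}, and the noncommutative theory is due to Blecher and Labuschagne \cite{BL}. The basic examples are $H^\infty \subset L^\infty(\Tdb)$ and the upper triangular matrices. This paper concerns {\em representations} of such algebras, by which we mean unital homomorphisms $\rho : A \to B(H)$. By Arveson's theorem \cite{Arv}, $\rho$ dilates to a $*$-representation of $B$ exactly when it is completely contractive, and one would like to know whether contractivity is enough.

Foia\c{s} and Suciu \cite{FS} showed in 1968 that a representation of a logmodular function algebra dilates if it is contractive on rows and columns of length two. Paulsen and Raghupathi \cite{PR} proved that for any logmodular algebra this hypothesis yields a positive extension to $B$. In the introduction to \cite{PR} they raised two questions. Is every contractive representation of a logmodular algebra completely contractive? Is this at least true of representations which are contractive on rows and columns of length two? The answers are affirmative for logmodular subalgebras of $M_n$, by work of Juschenko \cite{Jus}. Weak* continuous contractive representations of nest algebras are also completely contractive \cite{PPW}. The strongest general result that we know of is the following recent theorem of Dritschel, Jury and McCullough \cite[Theorem 1.1 and Corollary 1.2]{DJM}.

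\begin{theorem} \label{djm}
A contractive representation of a logmodular subalgebra of $B$ extends to a positive map on $B$. In particular it is completely contractive if $B$ is commutative.
\end{theorem}

As is pointed out in \cite[Remark 7.2]{DJM}, this leaves the noncommutative problem open, and reduces it to deciding whether the extension can be chosen completely positive. We answer both questions of Paulsen and Raghupathi in the negative.

\begin{theorem} \label{main}
For every integer $k \geq 1$ there are a finite type {\rm I} von Neumann algebra $B$, a weak* closed subalgebra $A \subset B$ with factorization, and a representation $\rho$ of $A$ which is $k$-contractive but not $(k+1)$-contractive. Moreover $\| \rho \|_{\rm cb} \leq 2$.
\end{theorem}

Our algebras are products of matrix algebras over commutative ones. We will find an integer $n$, and commutative algebras $\cA$ all of whose matrix algebras have factorization, with representations that are as nearly $d$-contractive as we please, but which fail to be $nd$-contractive by a fixed amount. Here $d$ tends to infinity while $n$ does not, so that an ultraproduct gives the theorem. Thus the algebras are close to those covered by Theorem \ref{djm}. The representations come from a difference of two completely positive maps. The second map involves many projections of rank $d$ on $\Cdb^{nd}$. A vector in $\Cdb^{nd} \otimes \Cdb^d$ is supported on a subspace of $\Cdb^{nd}$ which is almost orthogonal to most of these projections, whereas a vector in $\Cdb^{nd} \otimes \Cdb^{nd}$ can be correlated with all of them.

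Several ingredients are borrowed. Functions which are automorphic up to a unitary factor are a standard tool on multiply connected domains \cite{AD}. On such domains contractive representations need not dilate \cite{AHR,DM}, but the function algebras there are not logmodular. We remove the unitary factors by the compact skew products of ergodic theory (see e.g.\ \cite{Zim}), and we use the mass transport principle (see e.g.\ \cite{BLPS}) to obtain estimates which survive in these extensions.

Section 2 contains estimates for the Szeg\H{o} kernel, the important one being the splitting of a Gram matrix in Lemma \ref{sparse}, together with a lemma on projections. In Section 3 we build the commutative algebras and prove that they have factorization at every matrix level. In Section 4 we construct their representations and estimate them from above and below. Section 5 has the proof of Theorem \ref{main} and some consequences.

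It remains to fix notation. If $\Phi$ is a linear map between operator spaces then $\Phi^{(r)}$ is its entrywise action on $r \times r$ matrices, and $\Phi$ is {\em $r$-contractive} if $\| \Phi^{(r)} \| \leq 1$. A unital positive map on a $C^*$-algebra is contractive; for this and other standard facts see \cite{Pau}. We use the same symbol for a Hilbert space operator and its ampliations. Inner products are linear in the first variable, and $dx$ is normalized Lebesgue measure on $\Tdb$. For $z, z' \in \Ddb$ put
$$k_z(x) = \frac{(1-|z|^2)^{1/2}}{1 - \bar z x}, \qquad h(z,z') = |\langle k_z , k_{z'} \rangle|^2 = 1 - \Big| \frac{z-z'}{1-\bar z z'} \Big|^2 .$$
The $k_z$ are unit vectors in $H^2$. If $\dist$ is the hyperbolic distance of curvature $-1$ then $h = \cosh^{-2}(\frac12 \dist)$. Thus $h$ is conformally invariant, and
\begin{equation} \label{harn}
h(z,u) \leq \exp(\dist(u,u')) \, h(z,u') .
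\end{equation}
We also write $h$ for the corresponding function on the upper half-plane.

We will use two classical theorems on matrix functions (see \cite{RR}). The first is that a positive invertible $b \in M_r(L^\infty(\Tdb))$ equals $a^*a$ for an invertible element $a$ of $M_r(H^\infty)$, which is unique up to a constant unitary factor on the left. The second is the Beurling--Lax theorem: a closed shift invariant subspace of $H^2 \otimes \Cdb^r$, which contains $\Theta H^2 \otimes \Cdb^r$ for some Blaschke product $\Theta$, equals $X(H^2 \otimes \Cdb^r)$ for some $X \in M_r(H^\infty)$ which is {\em inner} (unitary a.e.\ on $\Tdb$). This $X$ is unique up to a constant unitary factor on the right.

The following constants are fixed throughout. We have not tried to optimize them.
\begin{equation} \label{const}
\eta = 10^{-8}, \qquad \lambda = 50/\eta, \qquad \kappa = \eta^2, \qquad n = 200/\kappa^2 .
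\end{equation}

\section{Kernels and projections}

For $z, z'$ in the upper half-plane, with imaginary parts $t, t'$, let
$$g(z,z') = \frac{2i \sqrt{t t'}}{z - \overline{z'}} .$$
This is the normalized Szeg\H{o} kernel of the half-plane. It is positive semidefinite, $|g|^2 = h$, and
\begin{equation} \label{reg}
\re g(z,z') = \frac{2 \sqrt{tt'} \, (t+t')}{|z - \overline{z'}|^2} > 0 .
\end{equation}
For $x \in \Tdb$ let $c_x(z) = i(x+z)/(x-z)$, a conformal map of $\Ddb$ onto the half-plane taking $x$ to $\infty$. A calculation gives $\im c_x(z) = |k_z(x)|^2$ and
\begin{equation} \label{conf}
g(c_x(z), c_x(z')) = \omega_z \, \overline{\omega_{z'}} \, \langle k_{z'} , k_z \rangle , \qquad \omega_z = \frac{1 - \bar x z}{|1 - \bar x z|} .
\end{equation}
Define a symmetric kernel with positive values on $\Ddb$ by
$$E_x(z,z') = \re g(c_x(z), c_x(z')) .$$
If $\gamma$ is an automorphism of $\Ddb$ then $c_{\gamma x} \circ \gamma = a c_x + b$ with $a > 0$ and $b$ real. Hence
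\begin{equation} \label{Einv}
E_{\gamma x}(\gamma z, \gamma z') = E_x(z,z') .
\end{equation}
Since $c_x(0) = i$ and $|c_x(z) + i| = 2/|x-z|$, formula (\ref{reg}) also gives
\begin{equation} \label{Ezero}
E_x(0,z) \, |k_z(x)| = (1-|z|^2) \, \frac{1 + |k_z(x)|^2}{2} = (1-|z|^2)^{1/2} \, \re k_z(x) .
\end{equation}

Our first lemma is a known form of the Carleson embedding theorem. We include the short proof, which is the Vinogradov--Senichkin argument (see \cite{Nik}, and \cite{PTW} for a better constant).

\begin{lemma} \label{carl}
Let $(z_i)$ be a countable family in the upper half-plane with $\sum_j h(z_i,z_j) \leq s$ for all $i$. Then the matrices $[\re g(z_i,z_j)]$ and $[g(z_i,z_j)]$ have norms at most $4s$ and $8s$ respectively on $\ell^2$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Put $t_i = \im z_i$, $D_{ij} = |z_i - \bar z_j|$ and $L_{ij} = 4 t_i^{3/2} t_j^{1/2} D_{ij}^{-2}$. If $G = [g(z_i,z_j)]$ and $\bar G$ is its entrywise conjugate, then $G + \bar G = L + L^*$ by (\ref{reg}). We have $D_{il} \leq D_{ij} + D_{lj}$, and the hypothesis says that $\sum_j t_j D_{ij}^{-2} \leq s/(4t_i)$. Therefore
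\begin{align*}
(LL^*)_{il} = \sum_j \frac{16 (t_i t_l)^{3/2} t_j}{D_{ij}^2 D_{lj}^2}
& \leq \frac{32 (t_i t_l)^{3/2}}{D_{il}^2} \sum_j \Big( \frac{t_j}{D_{ij}^2} + \frac{t_j}{D_{lj}^2} \Big) \\
& \leq \frac{8 s \sqrt{t_i t_l} \, (t_i + t_l)}{D_{il}^2} = 2s (L + L^*)_{il} .
\end{align*}
All entries are nonnegative, so $\| L \|^2 \leq 4s \| L \|$. Thus $\| G + \bar G \| \leq 8s$. Finally, $0 \leq G \leq G + \bar G$ as operators.
\end{proof}

By (\ref{conf}), the same hypothesis on a family in $\Ddb$ implies that the Gram matrix of the $k_{z_i}$ has norm at most $8s$.

We say that a countable set $Z \subset \Ddb$ is {\em sparse} if
\begin{equation} \label{spdef}
\sum_{z' \in Z \setminus \{ z \}} h(z',u) \leq 50 \eta \qquad \text{whenever } z \in Z \text{ and } \dist(u,z) \leq \log(1/\eta) .
\end{equation}

\begin{lemma} \label{sparse}
Let $Z$ be a sparse set.
\begin{itemize}
\item[(1)] For every square summable family $(v_z)_{z \in Z}$ in a Hilbert space,
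$$\frac{1}{24} \sum_z \| v_z \|^2 \leq \Big\| \sum_z k_z \otimes v_z \Big\|^2 \leq 12 \sum_z \| v_z \|^2 .$$
\item[(2)] For each $x \in \Tdb$ the matrix $[E_x(z,z')]$ has norm at most $6$ on $\ell^2(Z)$.
\item[(3)] For each $x \in \Tdb$ the matrix $[\langle k_z , k_{z'} \rangle]_{z,z' \in Z}$ may be written as $w' + w''$, where $\| w' \| \leq 408 \eta$ and $|w''(z,z')| \leq \eta^{-1} E_x(z,z')$ for all $z, z' \in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $u = z$ in (\ref{spdef}) gives $\sum_{z' \neq z} h(z,z') \leq \frac12$. So Lemma \ref{carl} applies with $s = \frac32$. This yields (2) and the upper bound in (1).

For the lower bound we use the biorthogonal system, as in \cite{SS}. We may assume that $Z$ is finite and that the $v_z$ are scalars. Let $\Theta$ be the product of the factors $(x-z)/(1-\bar z x)$ for $z \in Z$, and let $\Theta_z$ be this product with the factor at $z$ omitted. Then $|\Theta_z(z)|^2 = \prod_{z' \neq z} (1 - h(z,z')) \geq \frac12$. The functions $f_z = \Theta_z k_z / \Theta_z(z)$ are biorthogonal to the $k_z$. On $\Tdb$ we have $\Theta_z k_z = \Theta \, \bar x \, \overline{k_z}$, so the upper bound gives $\| \sum v_z f_z \|^2 \leq 24 \sum |v_z|^2$. Now apply the Cauchy--Schwarz inequality to $\sum |v_z|^2 = \langle \sum v_z f_z , \sum v_z k_z \rangle$.

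To prove (3), transfer $Z$ to the half-plane by $c_x$. By (\ref{conf}) it is enough to write $[g(z,z')] = w' + w''$ with $\| w' \| \leq 408 \eta$ and $|w''| \leq \eta^{-1} \re g$. For $z = a + it$ let $z^\sharp = a + it/\eta$, so that $\dist(z, z^\sharp) = \log(1/\eta)$. For $z = a+it$ and $z' = a' + it'$ in $Z$ define
$$w'(z,z') = \eta \, g(z^\sharp, z'^\sharp) = \frac{2i \sqrt{tt'}}{a - a' + i(t+t')/\eta} .$$
We have
$$h(z^\sharp, z'^\sharp) = \frac{4 tt'/\eta^2}{(a-a')^2 + (t/\eta + t'/\eta)^2} \leq \frac{4 tt'/\eta^2}{(a-a')^2 + (t/\eta + t')^2} = \frac{h(z^\sharp, z')}{\eta} .$$
So $\sum_{z' \in Z} h(z^\sharp, z'^\sharp) \leq 1 + 50$ by (\ref{spdef}), and Lemma \ref{carl} gives $\| w' \| \leq 8 \cdot 51 \, \eta$. The denominator of $w'(z,z')$ has modulus at least $|z - \overline{z'}|$, and differs from $z - \overline{z'}$ by at most $(t+t')/\eta$. Hence
$$|g(z,z') - w'(z,z')| \leq \frac{2 \sqrt{tt'} \, (t+t')}{\eta \, |z - \overline{z'}|^2} = \eta^{-1} \re g(z,z') . \qedhere$$
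\end{proof}

{\bf Remark.} In our application the off-diagonal part of the Gram matrix has norm of order $\sqrt{\eta}$. The point of (3) is that $w'$ is much smaller than this, while $w''$ can be estimated without using any cancellation.

\medskip

The next lemma is a routine net argument.

\begin{lemma} \label{proj}
Let $\delta > 0$. For every sufficiently large $d$ there are orthogonal projections $V_1, \dots, V_N$ of rank $d$ on $\Cdb^{nd}$, for some $N \geq 1$, such that
$$\# \{ j : \| V_j R \| > \kappa \} \leq \delta N$$
for every orthogonal projection $R$ on $\Cdb^{nd}$ of rank at most $d$.
\end{lemma}

\begin{proof}
It suffices to consider $R$ of rank $d$. Fix such an $R$, and let $V = U V_0 U^*$, where $V_0$ is a projection of rank $d$ and $U$ is a Haar distributed unitary. The unit spheres of the ranges of $V_0$ and $R$ have $\frac14$-nets with at most $9^{2d}$ points each, and $\| VR \| \leq 2 \max |\langle Uu , v \rangle|$, where $u$ and $v$ run over these nets. For fixed unit vectors, $|\langle Uu , v \rangle| > t$ with probability $(1-t^2)^{nd-1}$. So the probability that $\| VR \| > \kappa/2$ is at most
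$$9^{4d} \exp \big( -(nd-1) \kappa^2/16 \big) .$$
Since $n \kappa^2/16 = 12.5 > 4 \log 9$, this is less than $\delta$ for large $d$. For such $d$ take a finite $\kappa/2$-net in the projections of rank $d$, and independent copies $V_1, V_2, \dots$ of $V$. By the law of large numbers, almost surely for large $N$ we have $\# \{ j \leq N : \| V_j R \| > \kappa/2 \} \leq \delta N$ for all $R$ in the net. The result follows.
\end{proof}

\section{Algebras of automorphic functions}

We need groups whose Poincar\'e series has very small terms, but not a small sum. We write $e$ for the identity of a group.

\begin{lemma} \label{group}
For every $\epsilon \in (0,1)$ there is a countable subgroup $\Gamma$ of $SU(1,1)$, acting by M\"obius transformations, such that
\begin{itemize}
\item[(1)] $h(0, \gamma 0) \leq \epsilon$ for all $\gamma \neq e$;
\item[(2)] the number $s_\Gamma = \sum_{\gamma \neq e} h(0, \gamma 0)$ satisfies $1 \leq s_\Gamma < \infty$;
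\item[(3)] there is a Borel set $F \subset \Tdb$ such that the sets $\gamma F$, for $\gamma \in \Gamma$, are disjoint and cover almost all of $\Tdb$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l \geq 2$ and $0 < t \leq t_0 = \pi/(2l)$. For $1 \leq j \leq 2l$ let $D_j$ be the open hyperbolic half-plane, not containing $0$, bounded by the geodesic with endpoints $\exp(i(\pi j/l \pm t))$. For $1 \leq j \leq l$ let $\gamma_j$ be the reflection in the diameter which interchanges $D_j$ and $D_{j+l}$, followed by the reflection in the geodesic bounding $D_j$. It maps the exterior of $D_{j+l}$ onto $D_j$. By the ping-pong argument the $\gamma_j$ freely generate a group $\Gamma_t$, and $\gamma 0 \in \bigcup_j D_j$ for $\gamma \neq e$. Since $h(0,z) = 1 - |z|^2$, we may fix $l$ so large that (1) holds for every $t \leq t_0$.

When $t = t_0$ the complement of the $D_j$ is a regular ideal polygon, and the side pairings match horocycles of equal Euclidean size at its vertices. By Poincar\'e's polygon theorem \cite[Section 9.8]{Bea}, $\Ddb/\Gamma_{t_0}$ is a compact surface with finitely many punctures. Such a surface has no Green's function, so $\sum_{\gamma} (1 - |\gamma 0|^2) = \infty$ by Myrberg's theorem \cite[Chapter XI]{Tsu}. For each reduced word $\gamma$ in the generators, $\gamma 0$ is continuous in $t$. Hence the sum in (2) is at least $1$ for some $t < t_0$.

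For this $t$ the half-planes have disjoint closures in $\overline{\Ddb}$, so $\Gamma_t$ is a classical Schottky group. Like every finitely generated Fuchsian group of the second kind, it has a limit set of Lebesgue measure zero (see e.g.\ \cite{Bea2}). So (3) holds with $F = \Tdb \setminus \bigcup_j \overline{D_j}$. Since $|\gamma'| \geq (1 - |\gamma 0|^2)/4$ on $\Tdb$, and the measures of the sets $\gamma F$ sum to $1$, the sum in (2) is finite. Finally, lift the free generators to $SU(1,1)$.
\end{proof}

Let $\Gamma$ be such a group. A {\em $\Gamma$-space} is a probability space $(Y,\mu)$, not necessarily standard, with a measure preserving action of $\Gamma$. An {\em extension} of $Y$ is a $\Gamma$-space with an equivariant measure preserving map onto $Y$. A {\em cocycle} is a family of measurable maps $c(\gamma, \cdot) : Y \to U(r)$, for some $r \in \Ndb$, with $c(\gamma \gamma', y) = c(\gamma, \gamma' y) c(\gamma', y)$ a.e. It is {\em trivial} if there is a measurable $u : Y \to U(r)$ with $u(\gamma y) c(\gamma,y) = u(y)$ a.e., for all $\gamma$.

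\begin{lemma} \label{tower}
Every $\Gamma$-space $Y_0$ has an extension on which all cocycles are trivial.
\end{lemma}

\begin{proof}
Since $\Gamma$ is countable, any cocycle may be changed on an invariant null set so that the cocycle identity holds everywhere. Given a $\Gamma$-space $Y$, let $c$ run over all such cocycles on $Y$, with $c$ taking values in $U(r_c)$. Give $Y^+ = Y \times \prod_c U(r_c)$ the product $\sigma$-algebra, the product of $\mu$ and the Haar measures, and the action
$$\gamma \big( y, (u_c)_c \big) = \big( \gamma y , (u_c \, c(\gamma,y)^{-1})_c \big) .$$
This is measure preserving by Fubini's theorem, and the coordinate function $u_c$ shows that $c$ is trivial on $Y^+$.

Iterate this, putting $Y_{\alpha+1} = Y_\alpha^+$, and at a limit ordinal taking the product of $Y_0$ and all the unitary groups adjoined so far. We obtain extensions $Y_\alpha$ of $Y_0$ for $\alpha \leq \omega_1$, the first uncountable ordinal. A measurable matrix function on $Y_{\omega_1}$ depends on only countably many coordinates. So each cocycle on $Y_{\omega_1}$ comes from a cocycle on some $Y_\alpha$ with $\alpha < \omega_1$, and is therefore trivial.
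\end{proof}

For the rest of this section $Y$ is a $\Gamma$-space on which all cocycles are trivial. Define
\begin{align*}
\cB & = \{ f \in L^\infty(Y \times \Tdb) : f(\gamma y, \gamma x) = f(y,x) \text{ a.e., for all } \gamma \in \Gamma \} , \\
\cA & = \{ f \in \cB : f(y, \cdot) \in H^\infty \text{ for a.e. } y \} .
\end{align*}
Then $\cB$ is a commutative von Neumann algebra. The unital subalgebra $\cA$ is weak* closed, being defined by the vanishing of the negative Fourier coefficients in $x$. We extend each $f \in \cA$ analytically to $Y \times \Ddb$. For almost every $y$ we then have $f(\gamma y, \gamma z) = f(y,z)$ for all $\gamma \in \Gamma$ and $z \in \Ddb$.

\begin{lemma} \label{untw}
Let $a \in M_r(L^\infty(Y \times \Tdb))$ be invertible, with $a(y,\cdot) \in M_r(H^\infty)$ for a.e.\ $y$. Suppose that for each $\gamma$ and a.e.\ $y$, the functions $a(\gamma y, \gamma \, \cdot)$ and $a(y, \cdot)$ differ by a constant unitary factor on the left (resp.\ right). Then $ua$ (resp.\ $au$) is in $M_r(\cA)$ for some measurable $u : Y \to U(r)$.
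\end{lemma}

\begin{proof}
In the left case $c(\gamma,y) = a(\gamma y, \gamma x) a(y,x)^{-1}$ is unitary and essentially independent of $x$. It is measurable in $y$ (integrate over $x$), and is clearly a cocycle. If $u$ trivializes it then $u(\gamma y) a(\gamma y, \gamma x) = u(y) a(y,x)$. For the right case take transposes.
\end{proof}

\begin{proposition} \label{fact}
For every $r \in \Ndb$ the algebra $M_r(\cA)$ has factorization in $M_r(\cB)$.
\end{proposition}

\begin{proof}
Let $b \in M_r(\cB)$ be positive and invertible. For almost every $y$ write $b(y,\cdot) = a_y^* a_y$, with $a_y$ invertible in $M_r(H^\infty)$ and $a_y(0)$ positive. Both $a_y$ and $a_y^{-1}$ are bounded uniformly in $y$. To see that $a_y$ is measurable in $y$, note that the Toeplitz operator $T_{b(y,\cdot)}$ on $H^2 \otimes \Cdb^r$ is measurable in $y$, and hence so is its inverse $T_{a_y^{-1}} T_{a_y^{-1}}^*$. Applying the inverse to constant functions shows that $G_y = a_y^{-1} a_y(0)^{-1}$ is measurable, and $a_y = G_y(0)^{1/2} G_y^{-1}$.

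Since $b$ is invariant, $a_{\gamma y} \circ \gamma$ is another invertible factor of $b(y,\cdot)$. So it differs from $a_y$ by a constant unitary on the left. By Lemma \ref{untw} some $a(y,x) = u(y) a_y(x)$ lies in $M_r(\cA)$. Its inverse is bounded, invariant, and analytic in $x$, so it is in $M_r(\cA)$ too. Finally $a^* a = b$.
\end{proof}

Next we record some formulae. If $\gamma \in \Gamma$ and the bottom row of the matrix $\gamma^{-1}$ is $(\alpha, \beta)$, put $\hat k_\gamma(x) = (\alpha x + \beta)^{-1}$. This is a constant unimodular multiple of $k_{\gamma 0}$, with $\hat k_e = 1$, and
\begin{equation} \label{coc}
\hat k_{\gamma p}(x) = \hat k_\gamma(x) \, \hat k_p(\gamma^{-1} x), \qquad |\hat k_\gamma(x)|^2 = |(\gamma^{-1})'(x)| , \qquad \gamma, p \in \Gamma .
\end{equation}
Consequently the kernel
$$w(q,p) = \langle \hat k_q , \hat k_p \rangle , \qquad p, q \in \Gamma ,$$
satisfies $w(\gamma q, \gamma p) = w(q,p)$ and $|w(q,p)|^2 = h(q0,p0)$. Cutting $\Tdb$ into the sets $\gamma^{-1} F$ and using the invariance of $\mu$, we have
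\begin{equation} \label{unf}
\int_{Y \times \Tdb} f = \int_{Y \times F} \sum_{\gamma \in \Gamma} |\hat k_\gamma(x)|^2 f(\gamma^{-1} y, \gamma^{-1} x) \, d\mu(y) \, dx
\end{equation}
for every measurable $f \geq 0$ on $Y \times \Tdb$. Lastly, suppose that $f \geq 0$ is measurable on $Y \times \Gamma \times \Gamma$ and $f(\gamma y, \gamma q, \gamma p) = f(y,q,p)$. Then $f(y,e,p) = f(p^{-1} y, p^{-1}, e)$, which gives the {\em mass transport principle}
\begin{equation} \label{mtp}
\int_Y \sum_p f(y,e,p) \, d\mu(y) = \int_Y \sum_q f(y,q,e) \, d\mu(y) .
\end{equation}

\section{Almost contractive representations}

For a subset $P$ of a $\Gamma$-space $Y$, and $y \in Y$, write $P_y = \{ \gamma \in \Gamma : \gamma^{-1} y \in P \}$. Thus $P_{\gamma y} = \gamma P_y$, and $e \in P_y$ if and only if $y \in P$. One may think of $P_y$ as a random subset of the orbit $\Gamma 0$. We need two such subsets, the second of which is coloured with $N$ colours.

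\begin{lemma} \label{rand}
Let $N \in \Ndb$. There are a group $\Gamma$ as in Lemma {\rm \ref{group}}, a $\Gamma$-space $Y$ on which all cocycles are trivial, a number $\theta > 0$, and disjoint measurable sets $P, Q^1, \dots, Q^N \subset Y$, such that the following hold with $Q = \bigcup_j Q^j$.
\begin{itemize}
\item[(1)] For every $y$ the set $\{ \gamma 0 : \gamma \in P_y \cup Q_y \}$ is sparse.
\item[(2)] If $y \in P$ then $\sum_{q \in Q^j_y} |w(q,e)|^2 \leq 2\eta/N$ for each $j$.
\item[(3)] $\mu(P) \leq \theta$, $\mu(Q) \leq \theta$, and
$$J := \int_Q \sum_{p \in P_y} |w(e,p)|^2 \, d\mu(y) \geq \frac{\theta \eta}{2} .$$
\end{itemize}
\end{lemma}

\begin{proof}
Properties (1)--(3) are preserved when the sets are pulled back to an extension. So by Lemma \ref{tower} we may ignore the condition on cocycles.

Let $\Delta$ be the closed hyperbolic disc with centre $0$ and radius $\log(1/\eta)$, and let $\Lambda \subset \Delta$ be a finite $\log(3/2)$-net for $\Delta$. Take $\Gamma$ from Lemma \ref{group}, for an $\epsilon$ to be chosen below, and put $\theta = \eta/s_\Gamma \leq \eta$. Let $Y = \{ *, 0, 1, \dots, N \}^\Gamma$, with the shift action $(\gamma y)(\gamma') = y(\gamma^{-1} \gamma')$. Make the coordinates independent, taking the value $0$ with probability $\theta$, each of $1, \dots, N$ with probability $\theta/N$, and $*$ with probability $1 - 2\theta$. For $u \in \Lambda$ and $1 \leq j \leq N$ put
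$$\sigma_u(y) = \sum_{\gamma \neq e, \; y(\gamma) \neq *} h(\gamma 0, u) , \qquad \tau_j(y) = \sum_{\gamma \neq e, \; y(\gamma) = j} h(\gamma 0, 0) .$$
Let $\Omega$ be the set on which $\sigma_u \leq 33 \eta$ for all $u \in \Lambda$ and $\tau_j \leq 2\eta/N$ for all $j$. Define
$$P = \{ y \in \Omega : y(e) = 0 \} , \qquad Q^j = \{ y \in \Omega : y(e) = j \} .$$
Then (2) and the bounds on $\mu(P)$ and $\mu(Q)$ are clear. If $y \in P \cup Q$, then (\ref{harn}) and the inequality $\frac32 \cdot 33 \leq 50$ give (\ref{spdef}) at the point $z = 0$ of the set in (1). Applying this to $\gamma^{-1} y$ for $\gamma \in P_y \cup Q_y$ proves (1).

It remains to estimate $J$. By Lemma \ref{carl} the Gram matrix of $(k_{\gamma 0})_{\gamma \in \Gamma}$ has norm at most $8(1 + s_\Gamma) \leq 16 s_\Gamma$. Hence $\sum_\gamma |\langle k_u, k_{\gamma 0} \rangle|^2 \leq 16 s_\Gamma$ for every $u \in \Ddb$, and so $\sigma_u$ has mean at most $32 \eta$. The mean of $\tau_j$ is $\eta/N$. Each of these variables is a sum of independent terms lying in $[0, \epsilon/\eta]$, by (\ref{harn}), and therefore has variance at most $32 \epsilon$. Prescribing $y(e)$ and one other coordinate raises the means by at most $\epsilon/\eta$, and does not increase the variances. Now $\Lambda, N$ and $\eta$ do not depend on $\epsilon$. So by Chebyshev's inequality we may choose $\epsilon$ so small that $\Omega$ has conditional probability at least $\frac34$, given any values of $y(e)$ and of any one other coordinate.

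For $p \neq e$, the event that $y(e) \in \{ 1, \dots, N \}$ and $y(p) = 0$ has probability $\theta^2$. Given this event, $y$ and $p^{-1} y$ both lie in $\Omega$ with probability at least $\frac12$, and in that case $y \in Q$ and $p \in P_y$. Thus $J \geq \frac12 \theta^2 s_\Gamma = \frac12 \theta \eta$.
\end{proof}

Let $C = 2400/\eta^2$ and fix $\delta > 0$ with $C \delta \leq \frac14$. Choose $d$ and $V_1, \dots, V_N$ as in Lemma \ref{proj}, and put $m = nd$. Then choose $\Gamma, Y, \theta, P$ and the $Q^j$ by Lemma \ref{rand}, and let $\cA \subset \cB$ be the associated algebras from Section 3. Define $V : Y \to M_m$ to be $V_j$ on $Q^j$, and $0$ off $Q$. For any function $\xi$ on $Y$ we abbreviate $\xi(\gamma^{-1} y)$ to $\xi_{y,\gamma}$.

Let $\cH = L^2(P; \Cdb^m)$, regarded as a space of functions on $Y$ which vanish off $P$. The algebra $\cB$ acts by multiplication on $\cK = L^2(Y \times \Tdb; \Cdb^m)$, and $\cA$ leaves invariant the subspace $\cK_+ = L^2(Y; H^2 \otimes \Cdb^m)$. Define $S_1, S_2 : \cH \to \cK_+ \subset \cK$ by
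$$(S_1 \xi)(y,x) = \xi(y) , \qquad (S_2 \xi)(y,x) = \sum_{p \in P_y} w(e,p) \, \hat k_p(x) \, V(y) \, \xi_{y,p} .$$
Clearly $S_1$ is an isometry. By (\ref{mtp}) and Lemma \ref{rand} (2),
$$\int_Q \sum_{p \in P_y} |w(e,p)|^2 \| \xi_{y,p} \|^2 \, d\mu = \int_P \sum_{q \in Q_y} |w(q,e)|^2 \| \xi(y) \|^2 \, d\mu \leq 2 \eta \| \xi \|^2 .$$
So by Lemma \ref{sparse} (1) the series for $S_2 \xi$ converges in $H^2 \otimes \Cdb^m$ for almost every $y$, and $\| S_2 \|^2 \leq 24 \eta$. We define
$$\Phi(b) = S_1^* b S_1 - \lambda S_2^* b S_2 \quad (b \in \cB), \qquad K = \Phi(1) = 1 - \lambda S_2^* S_2 .$$
Note that $\| \Phi \|_{\rm cb} \leq 1 + 24 \lambda \eta = 1201$.

For $f \in \cA$ let $\pi(f)$ be multiplication by $f(y,0)$ on $\cH$, and let $T_f$ be the restriction of $f$ to $\cK_+$. Then $\pi$ is a completely contractive representation of $\cA$. Each $\hat k_p$ is an eigenvector of the adjoint of multiplication by $f(y,\cdot)$ on $H^2$, with eigenvalue $\overline{f(y,p0)} = \overline{f(p^{-1} y, 0)}$. Hence
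\begin{equation} \label{inter}
T_f^* S_i = S_i \, \pi(f)^* , \qquad i = 1,2 .
\end{equation}
It follows that $S_i^* f S_i = \pi(f) S_i^* S_i$, and so
\begin{equation} \label{mult}
\Phi(f) = \pi(f) K , \qquad f \in \cA .
\end{equation}

The next result says that $\Phi$ is almost $d$-positive.

\begin{proposition} \label{upper}
If $b \in M_d(\cB)$ and $0 \leq b \leq 1$, then
$$\Phi^{(d)}(b) \geq \tfrac12 S_1^* b S_1 - C \delta 1 .$$
\end{proposition}

\begin{proof}
Fix $\xi \in \cH \otimes \Cdb^d = L^2(P; \Cdb^m \otimes \Cdb^d)$. The matrices $V(y)$ act on the first tensor factor, and $b(y,x)$ acts on the second. Regard $\xi(y)$ as an $m \times d$ matrix, and let $R(y)$ be the projection onto its range. Then $R$ is measurable, $R(y)$ has rank at most $d$, and $R(y) \xi(y) = \xi(y)$. Call a pair $(q,p) \in Q_y \times P_y$ {\em bad} (for $y$) if $\| V_{y,q} R_{y,p} \| > \kappa$. For $y \in P$, Lemma \ref{proj} shows that the $q$ with $(q,e)$ bad lie in at most $\delta N$ of the sets $Q^j_y$. By (\ref{mtp}) and Lemma \ref{rand} (2) we deduce that
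\begin{equation} \label{bad}
\int_Y \sum_{p : (e,p) \text{ bad}} |w(e,p)|^2 \| \xi_{y,p} \|^2 \, d\mu
= \int_P \sum_{q : (q,e) \text{ bad}} |w(q,e)|^2 \| \xi(y) \|^2 \, d\mu \leq 2 \eta \delta \| \xi \|^2 .
\end{equation}

For $(y,x) \in Y \times \Tdb$ and $p \in P_y$ put
$$\zeta_p = \zeta_p(y,x) = \hat k_p(x) \, b(y,x)^{1/2} \, \xi_{y,p} .$$
Since $b$ is invariant, (\ref{unf}) gives
\begin{equation} \label{first}
\langle b S_1 \xi , S_1 \xi \rangle = \int_{Y \times F} \sum_{p \in P_y} \| \zeta_p \|^2 .
\end{equation}
The case $b = 1$ shows that $\sum_p |\hat k_p(x)|^2 \| \xi_{y,p} \|^2$ is finite a.e.\ on $Y \times F$, and hence a.e.\ on $Y \times \Tdb$ by (\ref{coc}). As $w(e,\cdot) \in \ell^2(\Gamma)$, the series defining $S_2 \xi$ converges absolutely a.e. By (\ref{coc}) and the invariance of $w$,
$$\hat k_q(x) \, (S_2 \xi)(q^{-1} y, q^{-1} x) = V_{y,q} \sum_{p \in P_y} w(q,p) \, \hat k_p(x) \, \xi_{y,p} .$$
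So a second application of (\ref{unf}) gives
\begin{equation} \label{second}
\langle b S_2 \xi , S_2 \xi \rangle = \int_{Y \times F} \sum_{q \in Q_y} \Big\| V_{y,q} \sum_{p \in P_y} w(q,p) \zeta_p \Big\|^2 .
\end{equation}

We compare the two integrands at a fixed $(y,x)$. Apply Lemma \ref{sparse} (3) to the set in Lemma \ref{rand} (1), with this $x$. After restricting to $Q_y \times P_y$ and multiplying rows and columns by unimodular constants, we obtain $w = w' + w''$ on $Q_y \times P_y$, with $\| w' \| \leq 408 \eta$ and $|w''(q,p)| \leq \eta^{-1} E_x(q0,p0)$. Since $b(y,x)$ acts on the second factor we have $R_{y,p} \zeta_p = \zeta_p$. Thus $\| V_{y,q} \zeta_p \| \leq \kappa \| \zeta_p \|$ unless $(q,p)$ is bad. For bad pairs we use $\| \zeta_p \| \leq |\hat k_p(x)| \| \xi_{y,p} \|$ instead. Hence
$$\Big\| V_{y,q} \sum_p w(q,p) \zeta_p \Big\| \leq \Big\| \sum_p w'(q,p) \zeta_p \Big\| + \frac{\kappa}{\eta} \sum_p E_x(q0,p0) \| \zeta_p \| + \frac{a_q(y,x)}{\eta} ,$$
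where
$$a_q(y,x) = \sum_{p : (q,p) \text{ bad}} E_x(q0,p0) \, |\hat k_p(x)| \, \| \xi_{y,p} \| .$$
(This is $0$ if $q \notin Q_y$.) By Lemma \ref{sparse} (2), and since $\kappa = \eta^2$, the sum of the first two terms on the right has norm at most $414 \eta \, (\sum_p \| \zeta_p \|^2)^{1/2}$ in $\ell^2(Q_y)$. From (\ref{first}) and (\ref{second}) we obtain
\begin{equation} \label{comp}
\langle b S_2 \xi , S_2 \xi \rangle \leq 2 (414 \eta)^2 \langle b S_1 \xi , S_1 \xi \rangle + \frac{2}{\eta^2} \int_{Y \times F} \sum_q a_q^2 .
\end{equation}

By (\ref{Einv}) and (\ref{coc}) we have $a_q(y,x) = |\hat k_q(x)| \, a_e(q^{-1} y, q^{-1} x)$. So by (\ref{unf}) the last integral equals $\int_{Y \times \Tdb} a_e^2$. Since $|w(e,p)|^2 = 1 - |p0|^2$, formula (\ref{Ezero}) says that
$$a_e(y,x) = \sum_{p : (e,p) \text{ bad}} |w(e,p)| \, \| \xi_{y,p} \| \, \re k_{p0}(x) .$$
The coefficients here are nonnegative and independent of $x$. By Lemma \ref{sparse} (1) applied to finite partial sums, monotone convergence, and (\ref{bad}),
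$$\int_{Y \times \Tdb} a_e^2 \leq 12 \int_Y \sum_{p : (e,p) \text{ bad}} |w(e,p)|^2 \| \xi_{y,p} \|^2 \, d\mu \leq 24 \eta \delta \| \xi \|^2 .$$
Substitute this into (\ref{comp}) and multiply by $\lambda$. By (\ref{const}) we have $2 \lambda (414 \eta)^2 = 100 \cdot 414^2 \, \eta < \frac12$ and $48 \lambda/\eta = C$. Therefore
$$\lambda \langle b S_2 \xi , S_2 \xi \rangle \leq \tfrac12 \langle b S_1 \xi , S_1 \xi \rangle + C \delta \| \xi \|^2 ,$$
which is the desired inequality.
\end{proof}

Taking $b = 1$ shows that $\frac14 \leq K \leq 1$. We may therefore define a unital map $\varphi : \cB \to B(\cH)$ by
$$\varphi(b) = K^{-1/2} \Phi(b) K^{-1/2} .$$
By (\ref{mult}) its restriction to $\cA$ is the representation
$$\rho(f) = K^{-1/2} \pi(f) K^{1/2} ,$$
and $\| \rho \|_{\rm cb} \leq 2$. To bound $\rho$ from below we test it on a matrix Blaschke product with zeros at the points $q0$, for $q \in Q_y$.

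\begin{proposition} \label{lower}
There is an $X \in M_m(\cA)$ with $\| X \| = 1$ and
$$\| \rho^{(m)}(X) \|^2 \geq 1 + \frac{\eta}{2n} .$$
\end{proposition}

\begin{proof}
Write $\bar V$ for the entrywise conjugate of $V$, and let
$$\cM_y = \{ f \in H^2 \otimes \Cdb^m : \bar V_{y,q} \, f(q0) = 0 \text{ for all } q \in Q_y \} .$$
The projection $\Pi_y$ onto $\cM_y^\perp$ has as its range the closed span of the vectors $\hat k_q \otimes \bar V_{y,q} v$, for $q \in \Gamma$ and $v \in \Cdb^m$. In particular $\Pi_y$ is measurable in $y$. The space $\cM_y$ is shift invariant. It contains $\Theta H^2 \otimes \Cdb^m$, where $\Theta$ is the Blaschke product with zero set $\Gamma 0$, which exists because $s_\Gamma < \infty$. So $\cM_y = X_y (H^2 \otimes \Cdb^m)$ for an inner $X_y \in M_m(H^\infty)$.

Fix $z_0 \in \Ddb \setminus \Gamma 0$. Since $\Theta(z_0) \neq 0$ the matrix $X_y(z_0)$ is invertible, and we normalize $X_y$ so that this matrix is positive. The formula
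$$(1 - \Pi_y)(k_{z_0} \otimes v) = k_{z_0} \, X_y(\cdot) \, X_y(z_0) v , \qquad v \in \Cdb^m ,$$
shows first that $X_y(z_0)$, and then that $X_y$, is measurable in $y$. Composition with $\gamma \in \Gamma$ is a bijection of $H^2 \otimes \Cdb^m$ which carries $\cM_{\gamma y}$ onto $\cM_y$. So $X_{\gamma y} \circ \gamma$ and $X_y$ differ by a constant unitary on the right. By Lemma \ref{untw} there is an $X \in M_m(\cA)$ such that $X(y,\cdot)$ is inner with range $\cM_y$ for almost every $y$.

We work on $\cK_+ \otimes \Cdb^m = L^2(Y; H^2 \otimes \Cdb^m \otimes \Cdb^m)$, with $V$ acting on the first copy of $\Cdb^m$ and $X$ on the second. Then $\Pi = 1 - T_X T_X^*$ is the projection given by $\Pi_y$ acting on $H^2$ and the second copy. By (\ref{inter}), for $\xi \in \cH \otimes \Cdb^m$ we have
\begin{equation} \label{defect}
\| K^{1/2} \xi \|^2 - \| K^{1/2} \pi^{(m)}(X)^* \xi \|^2 = \| \Pi S_1 \xi \|^2 - \lambda \| \Pi S_2 \xi \|^2 .
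\end{equation}
Let $\psi = \sum_{i=1}^m e_i \otimes e_i$, where $(e_i)$ is the standard basis, and let $\xi$ be the function equal to $\psi$ on $P$. Note that $(V_j \otimes 1) \psi = (1 \otimes \bar V_j) \psi$, and that this vector has squared norm $d$.

By the lower bound in Lemma \ref{sparse} (1), the map $(v_q) \mapsto \sum_q \hat k_q \otimes v_q$, defined on the direct sum over $q \in Q_y$ of the ranges of $1 \otimes \bar V_{y,q}$, is bounded below by $24^{-1/2}$. Its range is that of $\Pi_y$, and its adjoint has the same lower bound on this range. Hence
$$\| \Pi_y (\hat k_e \otimes \psi) \|^2 \leq 24 \sum_{q \in Q_y} |w(q,e)|^2 \, \| (1 \otimes \bar V_{y,q}) \psi \|^2 = 24 d \sum_{q \in Q_y} |w(q,e)|^2 .$$
Integrating over $P$ and using (\ref{mtp}) gives $\| \Pi S_1 \xi \|^2 \leq 24 d J$.

On the other hand $\hat k_p(0) = \overline{w(e,p)}$. So for $y \in Q$ the value of $(S_2 \xi)(y,\cdot)$ at the origin is
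$$t(y) \, (V(y) \otimes 1) \psi = t(y) \, (1 \otimes \bar V(y)) \psi , \qquad \text{where } t(y) = \sum_{p \in P_y} |w(e,p)|^2 .$$
Since $e \in Q_y$, the range of $\Pi_y$ contains the constant functions with values in the range of $1 \otimes \bar V(y)$. Thus, by the Cauchy--Schwarz inequality and Lemma \ref{rand} (3),
$$\| \Pi S_2 \xi \|^2 \geq d \int_Q t^2 \, d\mu \geq \frac{d J^2}{\theta} \geq \frac{\eta \, d J}{2} .$$
As $\lambda \eta/2 = 25$, the right side of (\ref{defect}) is at most $-dJ \leq -d \theta \eta/2$. Also $\| K^{1/2} \xi \|^2 \leq \| \xi \|^2 \leq nd\theta$, and $\xi \neq 0$ since $J > 0$. So the nonzero vector $\xi' = K^{1/2} \xi$ satisfies
$$\| \rho^{(m)}(X)^* \xi' \|^2 = \| K^{1/2} \pi^{(m)}(X)^* \xi \|^2 \geq \Big( 1 + \frac{\eta}{2n} \Big) \| \xi' \|^2 . \qedhere$$
\end{proof}

Since $\delta$ may be taken as small as we like, Propositions \ref{fact}, \ref{upper} and \ref{lower} combine to give the following. The lower bound in (3) does not depend on $\varepsilon$ or $d$.

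\begin{theorem} \label{almost}
For every $\varepsilon > 0$ and every sufficiently large $d$, there are a commutative von Neumann algebra $\cB$, a weak* closed unital subalgebra $\cA$, and a unital linear map $\varphi : \cB \to B(\cH)$ with $\| \varphi \|_{\rm cb} \leq 4804$, such that
\begin{itemize}
\item[(1)] $M_r(\cA)$ has factorization in $M_r(\cB)$ for every $r$;
\item[(2)] $\varphi^{(d)}(b) \geq -\varepsilon 1$ whenever $b \in M_d(\cB)$ and $0 \leq b \leq 1$;
\item[(3)] $\rho = \varphi|_{\cA}$ is a representation, $\| \rho \|_{\rm cb} \leq 2$, and $\| \rho^{(nd)} \|^2 \geq 1 + \eta/(2n)$.
\end{itemize}
\end{theorem}

\section{The counterexamples}

Apply Theorem \ref{almost} with $\varepsilon = 1/j$, for $j \in \Ndb$, to obtain integers $d_j \geq j$ and corresponding objects $\cA_j, \cB_j, \cH_j, \varphi_j, \rho_j$. Fix a free ultrafilter $\cU$ on $\Ndb$. For any sequence $(r_j)$ of positive integers form the $\ell^\infty$-products
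$$A = \prod_j M_{r_j}(\cA_j) \; \subset \; B = \prod_j M_{r_j}(\cB_j) .$$
Then $B$ is a finite type I von Neumann algebra and $A$ is a weak* closed subalgebra. Also $A$ has factorization. Indeed if $(b_j) \in B$ is positive and invertible, and $b_j = a_j^* a_j$ with $a_j$ invertible in $M_{r_j}(\cA_j)$, then $\| a_j \|^2 = \| b_j \|$ and $\| a_j^{-1} \|^2 = \| b_j^{-1} \|$ are bounded in $j$.

The uniformly bounded maps $\varphi_j^{(r_j)}$ induce a unital map $\varphi$ from $B$ to the $C^*$-algebraic ultraproduct $\prod_{\cU} M_{r_j}(B(\cH_j))$. Represent this ultraproduct faithfully and unitally on a Hilbert space. Then $\rho = \varphi|_A$ is a representation of $A$. Since $M_k(A) = \prod_j M_{k r_j}(\cA_j)$, and since we may choose an almost norming element in each coordinate, we have
\begin{equation} \label{norms}
\| \rho^{(k)} \| = \lim_{\cU} \, \| \rho_j^{(k r_j)} \| , \qquad k \in \Ndb .
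\end{equation}
In particular $\| \rho \|_{\rm cb} \leq 2$. By Theorem \ref{almost} (2), applied to corners,
\begin{equation} \label{kpos}
\varphi \text{ is $k$-positive if } k r_j \leq d_j \text{ for all large } j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $t > 0$ put
$$\nu(t) = \lim_{\cU} \, \| \rho_j^{(\lceil t d_j \rceil)} \| .$$
This function is nondecreasing and at least $1$. If we take $r_j = d_j$ above, then $\varphi$ is unital and positive by (\ref{kpos}), hence contractive. So $\nu(1) = 1$ by (\ref{norms}). On the other hand $\nu(n) > 1$ by Theorem \ref{almost} (3). Thus $t_* = \sup \{ t : \nu(t) = 1 \}$ lies in $[1,n]$.

Given $k$, choose $s, t > 0$ with $ks < t < t_* < (k+1)s$, and now take $r_j = \lceil s d_j \rceil$. Since $d_j \to \infty$ we have $k r_j \leq \lceil t d_j \rceil$ for large $j$. Also $(k+1) r_j \geq \lceil (k+1) s d_j \rceil$ for all $j$. By (\ref{norms}),
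$$\| \rho^{(k)} \| \leq \nu(t) = 1 , \qquad \| \rho^{(k+1)} \| \geq \nu((k+1)s) > 1 . \qedhere$$
\end{proof}

The case $k = 1$ answers the first question of Paulsen and Raghupathi. The case $k = 2$ answers the second, since a $2$-contractive map is contractive on rows and columns of length two. So the theorem of Foia\c{s} and Suciu does not extend to noncommutative algebras. Nor does it help to assume that the extension in Theorem \ref{djm} is positive at some higher matrix level.

\begin{corollary} \label{poscor}
For every $k$ there are an algebra $A \subset B$ with factorization, and a unital $k$-positive map $\varphi : B \to B(H)$ which is multiplicative on $A$, such that $\varphi|_A$ has no completely positive extension to $B$.
\end{corollary}

\begin{proof}
Take $r_j = \max \{ 1, \lfloor d_j/k \rfloor \}$. Then $\varphi$ is $k$-positive by (\ref{kpos}). For large $j$ we have $(n+1) k r_j \geq n d_j$, so by (\ref{norms}) $\rho$ is not $(n+1)k$-contractive. A completely positive extension of $\rho$ would be unital, and therefore completely contractive.
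\end{proof}

\begin{corollary} \label{sep}
For every $k$ there is a logmodular subalgebra of a separable $C^*$-algebra which has a representation, on a separable Hilbert space, that is $k$-contractive but not $(k+1)$-contractive.
\end{corollary}

\begin{proof}
Let $A, B, \rho$ be as in Theorem \ref{main}, and choose a contraction $X \in M_{k+1}(A)$ and a unit vector $\xi$ with $\| \rho^{(k+1)}(X) \xi \| > 1$. Let $A_1$ be the closed unital algebra generated by the entries of $X$. Given a separable $A_i \subset A$, take a countable dense subset of the positive invertible elements of $C^*(A_i)$, and write each of its members as $a^* a$ with $a$ invertible in $A$. Let $A_{i+1}$ be the closed algebra generated by $A_i$, these elements $a$, and their inverses. The closure $A'$ of $\bigcup_i A_i$ is logmodular in the separable $C^*$-algebra $C^*(A')$, since the latter is the closure of $\bigcup_i C^*(A_i)$. Restrict $\rho|_{A'}$ to the smallest reducing subspace containing the coordinates of $\xi$.
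\end{proof}

{\bf Remarks.} 1) \ Let $A$ be the algebra in Theorem \ref{main} for $k = 1$. Some element of the open unit ball of $M_2(A)$ is not a product of contractive scalar matrices and contractive diagonal matrices over $A$, since $\rho$ takes every such product to a contraction. Thus the matrix factorization property discussed in \cite[Section 5]{PR} and \cite[Remark 7.4]{DJM} can fail for logmodular algebras.

\smallskip

2) \ The representations in Theorem \ref{main} are not weak* continuous, since they annihilate the finitely supported sequences in $A$. Our argument does not decide the weak* continuous version of the problem. It also says nothing about the particular algebra of upper triangular operators on $\ell^2(\Ndb)$, which is singled out in \cite{PR}.

\begin{thebibliography}{99}

\bibitem{AD} M. B. Abrahamse and R. G. Douglas, {\em A class of subnormal operators related to multiply-connected domains,} Adv.\ Math.\ {\bf 19} (1976), 106--148.

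\bibitem{AHR} J. Agler, J. Harland, and B. J. Raphael, {\em Classical function theory, operator dilation theory, and machine computation on multiply-connected domains,} Mem.\ Amer.\ Math.\ Soc.\ {\bf 191} (2008), no.\ 892.

\bibitem{Arv} W. B. Arveson, {\em Subalgebras of $C^*$-algebras,} Acta Math.\ {\bf 123} (1969), 141--224.

\bibitem{Bea2} A. F. Beardon, {\em Inequalities for certain Fuchsian groups,} Acta Math.\ {\bf 127} (1971), 221--258.

\bibitem{Bea} A. F. Beardon, {\em The geometry of discrete groups,} Graduate Texts in Mathematics, 91, Springer-Verlag, New York, 1983.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, and O. Schramm, {\em Group-invariant percolation on graphs,} Geom.\ Funct.\ Anal.\ {\bf 9} (1999), 29--66.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, {\em Logmodularity and isometries of operator algebras,} Trans.\ Amer.\ Math.\ Soc.\ {\bf 355} (2003), 1621--1646.

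\bibitem{DJM} M. A. Dritschel, M. T. Jury, and S. McCullough, {\em Contractive representations of commutative logmodular algebras are completely contractive,} preprint (2026), arXiv:2612.25506.

\bibitem{DM} M. A. Dritschel and S. McCullough, {\em The failure of rational dilation on a triply connected domain,} J.\ Amer.\ Math.\ Soc.\ {\bf 18} (2005), 873--918.

\bibitem{FS} C. Foia\c{s} and I. Suciu, {\em On operator representation of logmodular algebras,} Bull.\ Acad.\ Polon.\ Sci.\ S\'er.\ Sci.\ Math.\ Astronom.\ Phys.\ {\bf 16} (1968), 505--509.

\bibitem{Hof} K. Hoffman, {\em Analytic functions and logmodular Banach algebras,} Acta Math.\ {\bf 108} (1962), 271--317.

\bibitem{Jus} K. Juschenko, {\em A description of the logmodular subalgebras in the finite dimensional $C^*$-algebras,} arXiv:1003.3123.

\bibitem{Nik} N. K. Nikol'ski\u{\i}, {\em Treatise on the shift operator,} Springer-Verlag, Berlin, 1986.

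\bibitem{Pau} V. I. Paulsen, {\em Completely bounded maps and operator algebras,} Cambridge University Press, Cambridge, 2002.

\bibitem{PPW} V. I. Paulsen, S. C. Power, and J. D. Ward, {\em Semidiscreteness and dilation theory for nest algebras,} J.\ Funct.\ Anal.\ {\bf 80} (1988), 76--87.

\bibitem{PR} V. I. Paulsen and M. Raghupathi, {\em Representations of logmodular algebras,} Trans.\ Amer.\ Math.\ Soc.\ {\bf 363} (2011), 2627--2640.

\bibitem{PTW} S. Petermichl, S. Treil, and B. D. Wick, {\em Carleson potentials and the reproducing kernel thesis for embedding theorems,} Illinois J.\ Math.\ {\bf 51} (2007), 1249--1263.

\bibitem{RR} M. Rosenblum and J. Rovnyak, {\em Hardy classes and operator theory,} Oxford University Press, New York, 1985.

\bibitem{SS} H. S. Shapiro and A. L. Shields, {\em On some interpolation problems for analytic functions,} Amer.\ J.\ Math.\ {\bf 83} (1961), 513--532.

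\bibitem{Tsu} M. Tsuji, {\em Potential theory in modern function theory,} Maruzen, Tokyo, 1959.

\bibitem{Zim} R. J. Zimmer, {\em Extensions of ergodic group actions,} Illinois J.\ Math.\ {\bf 20} (1976), 373--409.

\end{thebibliography}
\end{document}
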